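\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\mathbf e}
\newcommand{\0}{\mathbf 0}

\title[The threshold for the failure of scattering]{The sharp threshold for the failure of scattering for the NLSE with a point interaction in dimension two and three}
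\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the NLS equation with nonlinearity $\pm|\psi|^{p-1}\psi$ and a point interaction in dimension $n=2,3$. We prove that in the whole long range regime $1<p\leq1+2/n$ no solution approaches the sum of a nonzero free wave and a localized wave. In fact, the upper limit of the $L^2$ error is at least $1/\sqrt2$ times the norm of the free wave. Cacciapuoti, Finco and Noja had obtained failure of scattering for $p<2$ if $n=2$ and for $p<4/3$ if $n=3$. At the endpoint $n=p=2$ our theorem also removes, for the equation without potential, a hypothesis of Murphy and Nakanishi on the localized wave. We show that the range is optimal by constructing asymptotically free solutions above the power $1+2/n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of the solutions of
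\begin{equation}\label{nls}
i\partial_t\psi=\HH_\alpha\psi+F(\psi),\qquad F(\psi)=\pm|\psi|^{p-1}\psi,
\end{equation}
in $\RE^n$, $n=2,3$. The point interactions $\HH_\alpha$, $\alpha\in\RE\cup\{+\infty\}$, are the self-adjoint extensions of $-\Delta$ restricted to $C_0^\infty(\RE^n\setminus\{\0\})$, and $\alpha=+\infty$ gives the free Laplacian (see \cite{Albeverio}). The Cauchy problem for \eqref{nls} is studied in \cite{CFN21,FGI22}. Standing waves are known to exist in the focusing case \cite{ABCT2,ABCT3,FGI22} and, when $\HH_\alpha$ has an eigenvalue, in the defocusing case too \cite{FOR,IR}.

For the free Laplacian, the powers $1<p\leq1+2/n$ are called long range. By classical results \cite{Gla,Stra,Ba} they admit no nontrivial asymptotically free solution, and the free dynamics has to be corrected by a phase (see \cite{GiO} and, for recent progress, \cite{GeO,SW}). Murphy and Nakanishi \cite{MN} allowed an external potential and excluded the more general behavior
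\begin{equation}\label{decomposition}
\psi(t)=e^{it\Delta}\psi_++l(t)+o(1)\quad\text{in }L^2(\RE^n)\text{ as }t\to+\infty,
\end{equation}
where $\psi_+\neq0$ and $l$ is bounded in $L^2\cap L^q$ for some $q<2$. Their main theorem requires $p<2$. For $n=p=2$ they assume in addition that the rescaled densities $t^2|l(t,t\x)|^2$ are asymptotically dominated by one finite measure, singular with respect to Lebesgue measure \cite[Theorem 1.2]{MN}. As they point out, this may fail when $l$ consists of bumps with oscillating velocities, or of a growing number of bumps. An analogue on star graphs is in \cite{AIM}.

Point interactions in dimension two and three are too singular for the method of \cite{MN}. They were treated by Cacciapuoti, Finco and Noja \cite{CFN23}, who proved that \eqref{decomposition} forces $\psi_+=0$ if $n=2$, $1<p<2$, or $n=3$, $1<p<4/3$. To our knowledge the remaining long range cases, namely $p=2$ for $n=2$ and $4/3\leq p\leq5/3$ for $n=3$, have stayed open. We settle all of them, in a quantitative form.

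We need two definitions. For $1<p\leq2$, a \emph{weak solution} is a bounded and weakly continuous map $\psi:[0,\infty)\to L^2(\RE^n)$ such that
\begin{equation}\label{weak}
i\partial_t\psi=-\Delta\psi+F(\psi)\qquad\text{in }\mathcal D'\big((0,\infty)\times(\RE^n\setminus\{\0\})\big).
\end{equation}
Since $\HH_\alpha=-\Delta$ on $C_0^\infty(\RE^n\setminus\{\0\})$, every forward global solution of \eqref{nls} which conserves the mass is a weak solution, whatever $\alpha$ is. A bounded map $l:[0,\infty)\to L^2(\RE^n)$ is called \emph{localized} if
\begin{equation}\label{loc}
\lim_{a\to0^+}\ \limsup_{t\to+\infty}\ \big\|\min(|l(t)|,a)\big\|_{L^2}=0 .
\end{equation}
The inequality $\min(|l|,a)^2\leq a^{2-q}|l|^q$ shows that the functions $l$ allowed in \cite{MN,CFN23} are localized. So is any finite sum of $L^2$ profiles moving along arbitrary paths.

\begin{teo}\label{t:main}
Let $n\in\{2,3\}$ and $1<p\leq1+2/n$. Let $\psi$ be a weak solution, let $l$ be localized and let $\psi_+\in L^2(\RE^n)$. Then
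\begin{equation}\label{gap}
\limsup_{t\to+\infty}\big\|\psi(t)-e^{it\Delta}\psi_+-l(t)\big\|_{L^2}\geq\frac1{\sqrt2}\,\|\psi_+\|_{L^2}.
\end{equation}
In particular, \eqref{decomposition} implies $\psi_+=0$.
\end{teo}

Our second result shows that the power $1+2/n$ is the true threshold for every point interaction. We denote by $X$ the form domain of $\HH_\alpha$.

\begin{teo}\label{t:sharp}
Let $\alpha\in\RE$, and let $n=2$, $p>2$, or $n=3$, $5/3<p<2$. For each $\psi_+$ with $\hat\psi_+\in C_0^\infty(\RE^n\setminus\{\0\})$ there are $T>0$ and
\[
\psi\in L^\infty((T,\infty);X)\cap W^{1,\infty}((T,\infty);X^*)
\]
which solves \eqref{nls} in $X^*$, conserves the mass and satisfies $\|\psi(t)-e^{it\Delta}\psi_+\|_{L^2}\to0$ as $t\to+\infty$.
\end{teo}

Some comments on the statements are in order. Both theorems hold for either sign of $F$ and, by complex conjugation, for $t\to-\infty$. The condition $p<2$ for $n=3$ is the one under which the energy is finite on $X$. The constant in \eqref{gap} cannot exceed $1$, as $\psi=l=0$ shows; we do not claim that $1/\sqrt2$ is the best one. By completeness of the linear wave operators \cite[App. E]{Albeverio}, \eqref{gap} remains true with $e^{-it\HH_\alpha}\psi_+$ in place of $e^{it\Delta}\psi_+$ when $\psi_+$ lies in the absolutely continuous subspace. Theorem \ref{t:main} includes $\alpha=+\infty$, so the extra hypothesis of \cite[Theorem 1.2]{MN} is unnecessary for $n=2$ when there is no potential.

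We now describe the proofs. As in \cite{Gla,MN,CFN23}, we pair $\psi$ with a test wave and show that this bounded quantity would have to diverge. In \cite{CFN23} the test wave is an exact solution of the linear equation. For $n=3$ such solutions are in general singular like $|\x|^{-1}$, and this is the source of the restriction $p<4/3$. We use instead the leading term of a free wave, a familiar device in nonlinear scattering \cite{TY,GiO}, with a profile supported away from the origin. It does not see the interaction. Together with a pointwise inequality (Lemma \ref{l:coercive}), this gives a short proof for $p<2$.

Most of the work concerns $n=p=2$. There $F(l)$ has the same size in $L^1$ as the main term and could cancel it. Murphy and Nakanishi choose a profile which vanishes near the limiting velocities of $l$. We have no information on the motion of $l$, so we cut holes in space-time, at places determined by $\psi$ itself. The cost of the holes is made small by a parabolic version of the classical logarithmic cutoff. Outside the holes $\psi$ can be large only if it oscillates quickly with respect to the test wave. This part is negligible because $|\psi|$, unlike $\psi$, has on average a uniform modulus of continuity (Proposition \ref{p:osc}), a fact that we derive from Tao's bilinear restriction theorem \cite{Tao}. Theorem \ref{t:sharp} is proved by solving backwards from large times and passing to a weak limit, an idea used by Nakanishi \cite{Nak} for the free Laplacian.

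Section 2 collects notation and linear facts. Sections 3 and 4 contain the proofs of Theorems \ref{t:main} and \ref{t:sharp}.

\section{Preliminaries}

\subsection{Notations}
We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\lan f,g\ran=\int\bar fg$ whenever the integral converges. The unitary Fourier transform is $\F f=\hat f$. The measure of a set $E$ is $|E|$ and its indicator function is $1_E$. We put $\tau_\e f=f(\cdot+\e)$ and
\[
N(z)=|z|^{p-1}z,\qquad \sigma=\frac n2(p-1).
\]
Thus $F=\pm N$, and the long range condition reads $\sigma\leq1$. Given a weak solution $\psi$ and a localized $l$, the number $m\geq1$ is a common bound for $\|\psi(t)\|$ and $\|l(t)\|$. Constants $C$ may depend on $m$.

\subsection{Point interactions}
The facts in this subsection are needed only for Theorem \ref{t:sharp}. Fix $\alpha\in\RE$ and write $\HH=\HH_\alpha$. For $\la>0$ let $G^\la\in L^2$ be the Green function of $-\Delta+\la^2$, that is $K_0(\la|\x|)/(2\pi)$ for $n=2$ and $e^{-\la|\x|}/(4\pi|\x|)$ for $n=3$. The quadratic form $Q$ of $\HH$ has domain
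\[
X=\{u=\phi^\la+qG^\la:\ \phi^\la\in H^1(\RE^n),\ q\in\CO\},
\]
where neither $X$ nor $q$ depends on $\la$, and
\begin{equation}\label{form}
Q(u)+\la^2\|u\|^2=\|\nabla\phi^\la\|^2+\la^2\|\phi^\la\|^2+b(\la)|q|^2 .
\end{equation}
Here $b(\la)=\alpha+(\gamma+\ln(\la/2))/(2\pi)$ for $n=2$, with $\gamma$ Euler's constant, and $b(\la)=\alpha+\la/(4\pi)$ for $n=3$; see \cite{ABCT2,ABCT3}. Fix $\la_0\geq1$ with $b(\la_0)\geq1$ and set $\|u\|_X^2=Q(u)+\la_0^2\|u\|^2$. By \eqref{form}, $X$ embeds compactly in $L^2_{\rm loc}$. It embeds continuously in $L^s$ for $2\leq s<\infty$ if $n=2$, and for $2\leq s<3$ if $n=3$.

For $n=2$ we have the Gagliardo--Nirenberg inequality (compare \cite{ABCT2})
\begin{equation}\label{GN}
\|u\|_s^s\leq C\|u\|^2\|u\|_X^{s-2},\qquad 2<s<\infty.
\end{equation}
Indeed, for $\la\geq\la_0$, the usual inequality for $\phi^\la$, the identity $\|G^\la\|_s^s=C\la^{-2}$ and \eqref{form} give $\|u\|_s^s\leq C\la^{-2}(\|u\|_X^2+\la^2\|u\|^2)^{s/2}$. One then takes $\la=\la_0+\|u\|_X/\|u\|$ and uses $\|u\|\leq C\|u\|_X$.

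\subsection{The Dollard variables}
Let $M_tf=e^{i|\x|^2/4t}f$ and $D_tf=(2it)^{-n/2}f(\cdot/2t)$. These operators are unitary and $e^{it\Delta}=M_tD_t\F M_t$. Hence
\begin{equation}\label{dollard}
\lim_{t\to+\infty}\|e^{it\Delta}f-M_tD_t\hat f\|=0\qquad\forall f\in L^2(\RE^n).
\end{equation}
For a time dependent function we put $\tilde f(t)=D_t^*M_t^*f(t)$. Differentiation gives
\begin{equation}\label{conj}
(i\partial_t+\Delta)M_tD_t=M_tD_t\Big(i\partial_t+\frac{\Delta}{4t^2}\Big).
\end{equation}
So if $\psi$ is a weak solution, $\tilde\psi$ is weakly continuous for $t>0$ and satisfies
\begin{equation}\label{tildeeq}
i\partial_t\tilde\psi+\frac1{4t^2}\Delta\tilde\psi=\pm(2t)^{-\sigma}N(\tilde\psi)
\end{equation}
away from the origin. Pairing with a time independent function and integrating, we find
\begin{equation}\label{bounded}
\Big|\int_1^T(2t)^{-\sigma}\lan\varphi,N(\tilde\psi(t))\ran\,dt\Big|\leq m\big(2\|\varphi\|+\|\Delta\varphi\|\big)
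\end{equation}
for all $T\geq1$ and all $\varphi\in C_0^\infty(\RE^n\setminus\{\0\})$.

\subsection{The modulus of a free wave in dimension two}
For $f\in L^2(\RE^2)$, $0<h\leq1$ and $L\geq4$ define
\[
\osc_{h,L}(f)=\sup\Big\{\big\|\tau_\e|f|-|f|\big\|_{L^2(E)}:\ |\e|\leq h,\ E\subset\{|\x|>L\},\ |E|\leq1\Big\}.
\]
By the triangle inequality,
\begin{equation}\label{oscpert}
\osc_{h,L}(f+f_1+f_2)\leq\osc_{h,L}(f)+2\|f_1\|+2\|f_2\|_{L^\infty(|\x|>L-1)}.
\end{equation}
We will use the following case of \cite[Corollary 1.3]{Tao}. Let $q>5/3$. If $\hat f_1$ and $\hat f_2$ are supported in a disc of radius $R$, and their supports are at distance at least $cR$, then
\begin{equation}\label{tao}
\|e^{it\Delta}f_1\,e^{it\Delta}f_2\|_{L^q(\RE\times\RE^2)}\leq C_{c,q}\,R^{2-4/q}\|f_1\|\,\|f_2\|.
\end{equation}
The center of the disc is arbitrary, by Galilean invariance. The decomposition in the next proof is the one commonly used for refined Strichartz inequalities, see e.g.\ \cite{BV}.

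\begin{prop}\label{p:free}
For all $f\in L^2(\RE^2)$ and all intervals $I$ with $|I|\leq1$,
\[
\int_I\osc_{h,L}(e^{it\Delta}f)\,dt\leq Ch^{1/8}\|f\|.
\]
\end{prop}

\begin{proof}
Let $\rho=|e^{it\Delta}f|^2$ and $q=16/9$, so that $2-4/q=-1/4$. For $R\in2^{\mathbb Z}$ let $\Pi_R$ be the smooth Littlewood--Paley projection to $R/2\leq|\kk|\leq2R$. Tile the frequency plane by squares $B$ of side $R/8$ and put $f_B=\F^{-1}1_B\hat f$. The function $\Pi_R(e^{it\Delta}f_B\,\overline{e^{it\Delta}f_{B'}})$ vanishes unless $R/8\leq\operatorname{dist}(B,B')\leq2R$, and each $B$ has a bounded number of such partners $B'$. Summing \eqref{tao} over these pairs and using the Cauchy--Schwarz inequality, we get
\[
\|\Pi_R\rho\|_{L^q(\RE\times\RE^2)}\leq CR^{-1/4}\|f\|^2 .
\]
For almost every $t$ we have $\rho(t)\in L^1\cap L^2$, by the $L^4$ Strichartz estimate. Hence $\rho(t)=\sum_R\Pi_R\rho(t)$ in $L^q$, and by Bernstein's inequality
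\[
\Theta(t):=\sup_{|\e|\leq h}\|\tau_\e\rho(t)-\rho(t)\|_q\leq C\sum_R\min(1,hR)\|\Pi_R\rho(t)\|_q.
\]
It follows that $\|\Theta\|_{L^q(\RE)}\leq Ch^{1/4}\|f\|^2$. Finally $(a-b)^2\leq|a^2-b^2|$ for $a,b\geq0$, and $\|\cdot\|_{L^1(E)}\leq\|\cdot\|_q$ if $|E|\leq1$. Thus $\osc_{h,L}(e^{it\Delta}f)\leq\Theta(t)^{1/2}$, and H\"older's inequality in time concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We begin with the lemma that selects the test function. It is the only one needed for $p<2$.

\begin{lem}\label{l:coercive}
Let $1<p\leq2$, $v\in L^2(\RE^n)$ and $0<d<\|v\|/\sqrt2$. There are $\kappa>0$ and $\varphi\in C_0^\infty(\RE^n\setminus\{\0\})$, with $|\varphi|\leq1$, such that
\[
\Re\lan\varphi,N(g)\ran\geq\kappa\qquad\text{whenever }\|g-v\|\leq d.
\]
\end{lem}

\begin{proof}
For $z,c\in\CO$, $c\neq0$, we have
\begin{equation}\label{pointwise}
|z-c|^2+|c|^{1-p}\Re\big(\bar cN(z)\big)\geq\tfrac12|c|^2 .
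\end{equation}
By homogeneity it suffices to check this for $c=1$. If $z=se^{i\theta}$, the left hand side is $s^2+1+(s^p-2s)\cos\theta$. This is at least the smaller of $(s+1)^2-s^p$ and $(s-1)^2+s^p$. The first number is at least $1$. The second is at least $1$ for $s\geq1$, and at least $(1-s)^2+s^2\geq1/2$ for $s\leq1$.

Choose a finite sum $v_1=\sum_jc_j1_{B_j}$, with $c_j\neq0$ and disjoint compact sets $B_j\subset\RE^n\setminus\{\0\}$, so close to $v$ that
\[
2\kappa:=\tfrac12\|v_1\|^2-(d+\|v-v_1\|)^2>0.
\]
Let $B=\bigcup_jB_j$ and $A=\max_j|c_j|$. Take $\varphi_j\in C_0^\infty(\RE^n\setminus\{\0\})$ with disjoint supports, $0\leq\varphi_j\leq1$ and $\varphi_j=1$ on $B_j$. Set $\varphi=\sum_j|c_j|^{1-p}c_j\varphi_j$. We may arrange that $A^2|\supp\varphi\setminus B|\leq\kappa$.

On $B$ we apply \eqref{pointwise}. On $\supp\varphi\setminus B$ we use $|\varphi|\leq A^{2-p}$ and $|z|^2-A^{2-p}|z|^p\geq-A^2$. Integration gives
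\[
\|g-v_1\|^2+\Re\lan\varphi,N(g)\ran\geq\tfrac12\|v_1\|^2-\kappa .
\]
So $\Re\lan\varphi,N(g)\ran\geq\kappa$ if $\|g-v\|\leq d$. It remains to divide $\varphi$ and $\kappa$ by $A^{2-p}$.
\end{proof}

Our next aim is a version of Proposition \ref{p:free} for weak solutions when $n=p=2$. Neither a Strichartz bound nor a boundary condition at the origin is assumed. We therefore treat separately the angular average $\psi^\circ$ of $\psi$, which is small far from the origin, and the part $\psi^\perp=\psi-\psi^\circ$, which does not feel the interaction.

\begin{lem}\label{l:radial}
Let $n=p=2$ and let $\psi$ be a weak solution. For $s\geq1$ and $L\geq3$,
\[
\int_s^{s+1}\|\psi^\circ(t)\|_{L^\infty(|\x|>L)}\,dt\leq CL^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $r=|\x|$ and $g_0=\sqrt r\,\psi^\circ$. Averaging \eqref{weak}, we obtain for $r>0$
\[
(i\partial_t+\partial_r^2)g_0=-\frac{g_0}{4r^2}+\sqrt r\,F(\psi)^\circ=:f.
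\]
Uniformly in time, $g_0$ is bounded in $L^2((0,\infty),dr)$ and $f$ is bounded in $L^1((1,\infty),dr)$, because $\|F(\psi)\|_1\leq m^2$. Let $\vartheta$ be smooth, equal to $0$ for $r\leq1$ and to $1$ for $r\geq2$. On the whole line, $g=\vartheta g_0$ solves
\[
(i\partial_t+\partial_r^2)g=f_0+\partial_rf_1,\qquad f_0=\vartheta f-\vartheta''g_0,\quad f_1=2\vartheta'g_0 .
\]
Both $f_0$ and $f_1$ are bounded in $L^1(\RE)$, and $f_1$ is supported in $[1,2]$.

Let $g_+$ and $g_-$ be the parts of $g$ with positive and negative frequencies. For $t\in[s,s+1]$ write Duhamel's formula in $H^{-2}(\RE)$, backwards from the time $s+1$, and apply the multiplier $1_{\{k>0\}}e^{-\nu k}$ with $\nu>0$. The source at the time $t+b$, $0<b\leq1$, contributes $\mathcal K_b*f_0+\mathcal K_b'*f_1$, where
\[
\mathcal K_b(r)=\frac1{2\pi}\int_0^\infty e^{irk+ibk^2-\nu k}\,dk.
\]
Van der Corput's lemma gives $|\mathcal K_b|\leq Cb^{-1/2}$, uniformly in $\nu$. For $r>0$ we can rotate the contour to $e^{i\pi/4}\RE^+$, and we find
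\[
|\mathcal K_b'(r)|\leq\frac1{2\pi}\int_0^\infty ke^{-rk/\sqrt2}\,dk=\frac1{\pi r^2}.
\]
Hence the contribution is at most $Cb^{-1/2}$ on $r>3$. Integrating in $b$ and letting $\nu\to0$,
\[
\big\|g_+(t)-e^{i(t-s-1)\partial_r^2}g_+(s+1)\big\|_{L^\infty(3,\infty)}\leq C.
\]
For $g_-$ we solve forwards from the time $s$. The kernel is then $\overline{\mathcal K_b}$, so the same bound holds for $g_-(t)-e^{i(t-s)\partial_r^2}g_-(s)$. The one dimensional Strichartz estimate $\|e^{it\partial_r^2}u\|_{L^4_tL^\infty_r}\leq C\|u\|$ now gives $\int_s^{s+1}\|g(t)\|_{L^\infty(3,\infty)}dt\leq C$. Since $\psi^\circ=r^{-1/2}g$ for $r>3$, the lemma follows.
\end{proof}

\begin{lem}\label{l:nonradial}
Let $n=p=2$ and let $\psi$ be a weak solution. Let $s\geq1$, let $J\geq1$ be an integer and put $t_j=s+j/J$. Then
\[
\sum_{j=0}^{J-1}\int_{t_j}^{t_{j+1}}\big\|\psi^\perp(t)-e^{i(t-t_j)\Delta}\psi^\perp(t_j)\big\|^2dt\leq C\,\frac{\ln(eJ)}J .
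\]
\end{lem}

\begin{proof}
For $\eta\in C_0^\infty(0,\infty)$ consider
\[
\Lambda=\int\big(-i\eta'\psi+\eta\Delta\psi-\eta F(\psi)\big)\,dt.
\]
This distribution belongs to $H^{-2}(\RE^2)$, and by \eqref{weak} it is supported at the origin. Its Fourier transform is then a polynomial which is square integrable against $(1+|\kk|^2)^{-2}$, hence a constant. So $\Lambda$ is a multiple of $\delta_\0$, and it annihilates $\phi^\perp$ for each $\phi\in C_0^\infty(\RE^2)$. Angular averaging is symmetric and commutes with $\Delta$. Therefore
\[
(i\partial_t+\Delta)\psi^\perp=F(\psi)^\perp=:f
\]
holds on the whole plane, and $\|f(t)\|_1\leq2m^2$.

For an interval $I=[a,b]$ set
\[
Y_I=e^{-ib\Delta}\psi^\perp(b)-e^{-ia\Delta}\psi^\perp(a)=-i\int_Ie^{-it\Delta}f(t)\,dt,
\]
the integral being taken in $H^{-2}$. The first expression shows that $\|Y_I\|\leq2m$. For $\nu>0$ the kernel of $e^{(\nu+it)\Delta}$ is bounded by $1/(4\pi|t|)$. Estimating $\lan Y_I,e^{\nu\Delta}Y_{I'}\ran$ through the second expression and letting $\nu\to0$, we get for non-overlapping intervals
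\[
|\lan Y_I,Y_{I'}\ran|\leq C\int_I\int_{I'}\frac{dt'\,dt}{|t-t'|}.
\]
Fix $\theta\in(0,1/J)$. The points $t_j$ and $t_j+\theta$ divide $I_0=[s,s+1]$ into $2J$ intervals $I$ of length at most $1/J$. For each of them
\[
\int_I\int_{I_0\setminus I}\frac{dt'\,dt}{|t-t'|}\leq2\int_0^{1/J}\ln\frac1x\,dx=\frac{2\ln(eJ)}J.
\]
Expanding $\|Y_{I_0}\|^2=\|\sum_IY_I\|^2$, we deduce
\[
\sum_{j=0}^{J-1}\|Y_{[t_j,t_j+\theta]}\|^2\leq\|Y_{I_0}\|^2+\sum_{I\neq I'}|\lan Y_I,Y_{I'}\ran|\leq C\ln(eJ).
\]
Integration over $\theta\in(0,1/J)$ gives the claim.
\end{proof}

\begin{prop}\label{p:osc}
Let $n=p=2$ and let $\psi$ be a weak solution. Then
\[
\omega(h,L):=\sup_{s\geq1}\int_s^{s+1}\osc_{h,L}(\psi(t))\,dt\longrightarrow0\qquad\text{as }h\to0\text{ and }L\to\infty .
\]
\end{prop}

\begin{proof}
On $[t_j,t_{j+1}]$ apply \eqref{oscpert} with $f=e^{i(t-t_j)\Delta}\psi^\perp(t_j)$, $f_1=\psi^\perp(t)-f$ and $f_2=\psi^\circ(t)$. Proposition \ref{p:free} and the last two lemmas give, for every $J$,
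\[
\omega(h,L)\leq C\Big(Jh^{1/8}+\sqrt{\ln(eJ)/J}+L^{-1/2}\Big).
\]
Let $h\to0$ and $L\to\infty$ first, and then let $J\to\infty$.
\end{proof}

The last lemma provides the holes. On $\RE\times\RE^2$ we use the parabolic distance $\varrho((t,\z),(t',\z'))=\max(|t-t'|^{1/2},|\z-\z'|)$. The symbols $\nabla$ and $\Delta$ refer to $\z$ only.

\begin{lem}\label{l:holes}
Let $S\subset\RE\times\RE^2$ be finite and let $K\geq1$ be an integer. There is $\chi\in C_0^\infty(\RE\times\RE^2)$, equal to $1$ where $\varrho(\cdot,S)\leq1$, such that $0\leq\chi\leq1$, $|\nabla\chi|\leq C$ and
\[
\iint\big(|\partial_t\chi|^2+|\Delta\chi|^2\big)\leq\frac{C\,\#S}K,\qquad
|\supp\chi|+\sup_t|\supp\chi(t,\cdot)|\leq C_K\,\#S .
\]
Here $C$ is an absolute constant and $C_K$ depends only on $K$.
\end{lem}

\begin{proof}
If $S$ is empty take $\chi=0$. Otherwise let $\eta\geq0$ be smooth, with integral $1$ and support in the open unit $\varrho$-ball. For $R=4^k$, $1\leq k\leq K$, let $\chi_k$ be the convolution of $R^{-4}\eta(t/R^2,\z/R)$ with the indicator function of $\{\varrho(\cdot,S)\leq2R\}$. Then $\chi_k=1$ where $\varrho(\cdot,S)\leq R$ and $\chi_k=0$ where $\varrho(\cdot,S)\geq3R$. Moreover $|\nabla\chi_k|\leq CR^{-1}$ and $|\partial_t\chi_k|+|\Delta\chi_k|\leq CR^{-2}$.

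These derivatives are supported in $\{R\leq\varrho(\cdot,S)\leq3R\}$, a set of measure at most $CR^4\#S$. So $\iint(|\partial_t\chi_k|^2+|\Delta\chi_k|^2)\leq C\#S$. The sets corresponding to different $k$ are disjoint, and therefore $\chi=K^{-1}\sum_k\chi_k$ has the required properties.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
Put $v=\hat\psi_+$ and suppose that \eqref{gap} is false. By \eqref{dollard} there are numbers $0<d_0<d<\|v\|/\sqrt2$ such that, for large $t$,
\begin{equation}\label{absurd}
\tilde\psi(t)=v+\tilde l(t)+r(t),\qquad\|r(t)\|\leq d_0 .
\end{equation}
Let $\varphi$ and $\kappa$ be given by Lemma \ref{l:coercive}. We are going to contradict \eqref{bounded}.

\medskip\noindent\emph{The case $p<2$.}
This case contains the whole range for $n=3$. Let $B=\supp\varphi$. Splitting $l$ according to whether $|l|\leq a$ or $|l|>a$, we get
\[
\|\tilde l(t)\|_{L^1(B)}\leq|B|^{1/2}\|\min(|l(t)|,a)\|+(2t)^{-n/2}m^2/a .
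\]
By \eqref{loc}, $\tilde l(t)\to0$ in $L^1(B)$. Since $\tilde l$ is bounded in $L^2$ and $p<2$, the same is true in $L^p(B)$. H\"older's inequality gives
\[
\|N(\tilde\psi)-N(v+r)\|_{L^1(B)}\leq C\big(\|\tilde\psi\|_{L^p(B)}+\|v+r\|_{L^p(B)}\big)^{p-1}\|\tilde l\|_{L^p(B)}\longrightarrow0 .
\]
By Lemma \ref{l:coercive}, $\Re\lan\varphi,N(\tilde\psi(t))\ran\geq\kappa/2$ for large $t$. As $\sigma\leq1$, this contradicts \eqref{bounded}.

\medskip\noindent\emph{The case $n=p=2$.}
Now $\sigma=1$. It is enough to prove that
\begin{equation}\label{dyadic}
\Re\int_T^{2T}\frac Tt\,\lan\varphi,N(\tilde\psi(t))\ran\,dt\geq\frac{\kappa T}8
\end{equation}
for all large $T\in2^{\mathbb N}$, because dividing by $T$ and summing contradicts \eqref{bounded}. We use parameters $a$, $\ve$, then $h$, $L$, $\delta$, then $K$. They will be fixed in this order, independently of $T$. Constants $C$ depend only on $m$ and $\varphi$. Constants $C'$ may also depend on the parameters, but not on $T$.

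\smallskip\noindent\emph{Step 1: rescaling.}
The map $f\mapsto f_T=(2T)^{-1}f(\cdot/2T)$ is unitary. With $\Phi=\varphi(\cdot/2T)$ we have $\lan\Phi,N(f_T)\ran=\lan\varphi,N(f)\ran$. For $t\in[T,2T]$ let $u(t)=\tilde\psi(t)_T$. Then
\begin{equation}\label{modu}
|u(t,\z)|=\frac tT\Big|\psi\Big(t,\frac tT\z\Big)\Big|,
\end{equation}
and by \eqref{tildeeq}, away from the origin,
\begin{equation}\label{equ}
i\partial_tu+\frac{T^2}{t^2}\Delta u=\pm\frac TtN(u).
\end{equation}
We take $T$ so large that $\Omega:=\supp\Phi$ is contained in $\{|\z|>L\}$.

\smallskip\noindent\emph{Step 2: the holes.}
Let $\eta\in C_0^\infty(\{|\z|<1\})$ be even and nonnegative, with integral $1$. For $h\leq1/2$ let $P$ be the convolution with $\eta_h=h^{-2}\eta(\cdot/h)$. By \eqref{equ}, for $|\z|>1$,
\[
|\nabla Pu|\leq m\|\nabla\eta_h\|,\qquad|\partial_tPu|\leq m\|\Delta\eta_h\|+m^2\|\eta_h\|_\infty .
\]
Consider the bounded set
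\[
\Sigma=\{(t,\z)\in[T,2T]\times\Omega:\ |Pu(t,\z)|>\delta\},
\]
and let $S$ be a maximal subset of $\Sigma$ whose points have mutual $\varrho$-distance at least $1$. By the bounds above there is $\varrho_0\in(0,1/2)$, depending only on $m,h,\delta$, such that $|Pu|\geq\delta/2$ on the intersection of $[T,2T]\times\RE^2$ with each $\varrho$-ball of radius $\varrho_0$ centered in $S$. These sets are disjoint and have measure at least $\pi\varrho_0^4$. Since $\int_T^{2T}\|Pu\|^2dt\leq m^2T$, we obtain
\begin{equation}\label{count}
\#S\leq AT,\qquad A=A(m,h,\delta).
\end{equation}
Let $\chi$ be given by Lemma \ref{l:holes}. By the maximality of $S$, we have $\chi=1$ on $\Sigma$. Put $V=\max(|u|-\ve,0)$ and write
\[
N(u)=(1-\chi)\min(|u|,\ve)\,u+(1-\chi)Vu+\chi N(u).
\]
Accordingly, the integral in \eqref{dyadic}, which equals $\int_T^{2T}(T/t)\lan\Phi,N(u)\ran\,dt$, splits as $I_1+I_2+I_3$.

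\smallskip\noindent\emph{Step 3: the main term $I_1$.}
Let $d_1=(d-d_0)/3$. By \eqref{loc} we can fix $a$ such that $\|\min(|l(t)|,a)\|\leq d_1$ for large $t$. Then we fix $\ve=ad_1^2/m^2$. The set $E=E(t)=\{\z:|l(t,t\z/T)|>a\}$ satisfies
\[
|E|\leq m^2/a^2,\qquad\|\tilde l(t)_T\|_{L^2(E^c)}\leq d_1 .
\]
Define $\theta=\big((1-\chi)\min(1,\ve/|u|)\big)^{1/2}\in[0,1]$ and $g=\theta u$. Then $N(g)=(1-\chi)\min(|u|,\ve)u$. Moreover $|g|^2\leq\ve|u|$, so that $\|1_Eg\|^2\leq\ve m|E|^{1/2}\leq d_1^2$. By \eqref{absurd},
\[
g-v_T=1_Eg+1_{E^c}\theta\,(\tilde l_T+r_T)-(1-1_{E^c}\theta)\,v_T ,
\]
and hence
\[
\|g-v_T\|\leq2d_1+d_0+\|v_T\|_{L^2(Z)},\qquad Z=E\cup\{|u(t)|>\ve\}\cup\supp\chi(t,\cdot).
\]
Lemma \ref{l:holes} and \eqref{count} give $|Z|\leq C'T$. The last norm is thus the $L^2$ norm of $v$ on a set of measure at most $C'/T$. For large $T$ it is smaller than $d_1$, uniformly in $t\in[T,2T]$. Then $\|g-v_T\|\leq d$, and Lemma \ref{l:coercive} gives $\Re\lan\Phi,N(g)\ran\geq\kappa$. So, for any choice of $h,L,\delta,K$,
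\begin{equation}\label{I1}
\Re I_1\geq\kappa T/2\qquad\text{for large }T.
\end{equation}

\smallskip\noindent\emph{Step 4: the term $I_2$.}
Let $\zeta=\Phi(1-\chi)$, so that $|\zeta|\leq1$ and $|\nabla\zeta|\leq C$. As $P$ is symmetric,
\begin{equation}\label{split}
\lan\zeta,Vu\ran=\lan\zeta V,Pu\ran+\lan(1-P)(\zeta V),u\ran .
\end{equation}
Wherever $\zeta\neq0$ we have $|Pu|\leq\delta$. Since $\|V\|_1\leq m^2/\ve$, the first term is bounded by $\delta m^2/\ve$. For the second term we use
\[
\|(1-P)(\zeta V)\|\leq\sup_{|\e|\leq h}\|\tau_\e(\zeta V)-\zeta V\|\leq Ch+\sup_{|\e|\leq h}\|\tau_\e V-V\|_{L^2(\Omega)} .
\]
We have $|\tau_\e V-V|\leq\big|\tau_\e|u|-|u|\big|$, and $\tau_\e V-V$ vanishes outside a set of measure at most $2m^2/\ve^2$. Return to the variable $\x=t\z/T$ by means of \eqref{modu}. The shift becomes at most $2h$, and the integration is over a subset of $\{|\x|>L\}$ of measure at most $8m^2/\ve^2$. Cutting this set into pieces of measure at most $1$, we find
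\[
\|\tau_\e V-V\|_{L^2(\Omega)}\leq(1+8m^2/\ve^2)^{1/2}\osc_{2h,L}(\psi(t)).
\]
Integration of \eqref{split} in time gives
\[
|I_2|\leq CT\big(\delta/\ve+h+(1+1/\ve)\,\omega(2h,L)\big).
\]
By Proposition \ref{p:osc} we can fix $h$, $L$ and $\delta$, independently of $K$, so that
\begin{equation}\label{I2}
|I_2|\leq\kappa T/4\qquad\text{for large }T.
\end{equation}
This also fixes $A$ in \eqref{count}.

\smallskip\noindent\emph{Step 5: the term $I_3$.}
Here we use the equation. Testing \eqref{equ} with $\Phi\chi$, which is supported away from $\z=\0$, we get
\[
|I_3|\leq m\Big(\|\chi(T)\|+\|\chi(2T)\|+\int_T^{2T}\big(\|\partial_t\chi\|+\|\Delta(\Phi\chi)\|\big)dt\Big).
\]
By Lemma \ref{l:holes} and \eqref{count}, the first two terms are at most $C'\sqrt T$. The function $\Delta(\Phi\chi)-\Phi\Delta\chi$ is bounded by $C/T$ and is supported in a space-time set of measure at most $C'T$. Using the Cauchy--Schwarz inequality in time and Lemma \ref{l:holes} again,
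\[
|I_3|\leq CT\sqrt{A/K}+C'\sqrt T .
\]
We fix $K$ with $C\sqrt{A/K}\leq\kappa/16$. Then $|I_3|\leq\kappa T/8$ for large $T$. Together with \eqref{I1} and \eqref{I2}, this proves \eqref{dyadic}.
\end{proof}

\begin{remark}
For $p<2$ the proof uses less than we assumed. Of condition \eqref{loc} it only needs the consequence $\tilde l(t)\to0$ in $L^1_{\rm loc}(\RE^n\setminus\{\0\})$, which allows $l$ to spread at any sublinear rate. Also, starting the integral in \eqref{bounded} at a large time, one needs \eqref{weak} only outside a fixed ball. In this range, therefore, \eqref{gap} holds as well for finitely many point interactions and for any other perturbation of the equation with bounded support.
\end{remark}

\section{Proof of Theorem \ref{t:sharp}}

Now $\sigma>1$, and we put $\beta=\min(\sigma,2)-1\in(0,1]$. Let $v=\hat\psi_+$ and $w(t)=M_tD_tv$ for $t\geq1$. Since $w(t)\in C_0^\infty(\RE^n\setminus\{\0\})$, we have $w(t)\in D(\HH)$ and $\HH w=-\Delta w$. From \eqref{conj} and the identity $\nabla M_tD_t=M_tD_t(i\x+(2t)^{-1}\nabla)$ we obtain
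\begin{equation}\label{w}
\begin{gathered}
\|i\partial_tw-\HH w\|\leq Ct^{-2},\qquad\|w\|_q\leq Ct^{-n(\frac12-\frac1q)}\quad(2\leq q\leq\infty),\\
\|\HH w\|\leq C,\qquad\|w(t)\|_X^2=c_0+O(t^{-1}),
\end{gathered}
\end{equation}
for a constant $c_0$. In this section constants depend only on $v,p,n,\alpha$.

For $k\in\mathbb N$ define
\[
F_k(z)=\pm\min(|z|,k)^{p-1}z,\qquad U_k(z)=\pm2\int_0^{|z|}\min(s,k)^{p-1}s\,ds .
\]
Then $|U_k(z)|\leq|z|^{p+1}$, and $F_k$ is globally Lipschitz on $L^2$. By the standard theory of Lipschitz perturbations of a semibounded self-adjoint operator \cite[Theorem 3.3.1]{caz}, the problem
\[
i\partial_t\psi_k=\HH\psi_k+F_k(\psi_k),\qquad\psi_k(k)=w(k),
\]
has a solution $\psi_k\in C(\RE;D(\HH))\cap C^1(\RE;L^2)$, which conserves $\|\psi_k\|=\|v\|$ and $\|\psi_k\|_X^2+\int U_k(\psi_k)$.

\begin{lem}\label{l:apriori}
There are $T\geq1$ and $C$ such that $\|\psi_k(t)-w(t)\|_X^2\leq Ct^{-\beta/2}$ whenever $T\leq t\leq k$.
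\end{lem}

\begin{proof}
Let $u=\psi_k-w$ and $y=\|u\|^2\leq4\|v\|^2$. Since $\Im(\bar u\psi_k)=\Im(\bar uw)$, the equation and \eqref{w} give
\[
|y'|\leq2\int|\psi_k|^{p-1}|u||w|+Ct^{-2}.
\]
If $n=3$, then $p<2$ and the integral is at most $\|\psi_k\|^{p-1}\|u\|\|w\|_{2/(2-p)}\leq Ct^{-\sigma}$. If $n=2$, by \eqref{GN} it is at most
\[
C\|w\|_{2p}^p\|u\|+C\|w\|_\infty\|u\|_p^p\leq Ct^{-\sigma}+Ct^{-1}\|u\|_X^{p-2}\,y .
\]
Suppose that $\|u\|_X\leq\delta$ on an interval $[t_0,k]$ with $t_0\geq1$. If $\delta$ is small, independently of $k$, then in both dimensions
\[
|y'|\leq Ct^{-1-\beta}+\frac\beta{2t}\,y\qquad\text{on }[t_0,k].
\]
So $(t^{\beta/2}y)'\geq-Ct^{-1-\beta/2}$, and $y(k)=0$ yields $y(t)\leq Ct^{-\beta}$ on $[t_0,k]$.

On the same interval, conservation of energy, \eqref{w} and the embedding $X\subset L^{p+1}$ give
\[
\|\psi_k(t)\|_X^2\leq\|w(k)\|_X^2+\|w(k)\|_{p+1}^{p+1}+\|\psi_k(t)\|_{p+1}^{p+1}\leq\|w(t)\|_X^2+Ct^{-1}+C\|u(t)\|_X^{p+1}.
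\]
Consequently
\[
\|u\|_X^2=\|\psi_k\|_X^2-\|w\|_X^2-2\Re\lan u,(\HH+\la_0^2)w\ran\leq C_1t^{-\beta/2}+C_1\|u\|_X^{p+1},
\]
with $C_1$ independent of $\delta$, $t_0$ and $k$. We fix $\delta$ so that also $C_1\delta^{p-1}\leq1/2$. Then $\|u(t)\|_X^2\leq2C_1t^{-\beta/2}$ on $[t_0,k]$.

Choose $T$ with $2C_1T^{-\beta/2}\leq\delta^2/4$. For $t_0\geq T$ the assumed bound $\|u\|_X\leq\delta$ improves to $\|u\|_X\leq\delta/2$. Since $u$ is continuous in $X$ and $u(k)=0$, the estimates hold on all of $[T,k]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:sharp}}]
By Lemma \ref{l:apriori}, $\psi_k$ is bounded in $X$ on $[T,k]$, uniformly in $k$. Hence $F_k(\psi_k)$ is bounded in $L^{(p+1)/p}\subset X^*$, and $\partial_t\psi_k$ is bounded in $X^*$. A diagonal argument on rational times, together with equicontinuity in $X^*$, gives a subsequence such that $\psi_k(t)\rightharpoonup\psi(t)$ in $X$ for every $t\geq T$. The limit is bounded in $X$ and Lipschitz in $X^*$.

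For each $t$ the convergence is strong in $L^2_{\rm loc}$. So $F_k(\psi_k(t))\to F(\psi(t))$ locally in measure, and therefore weakly in $L^{(p+1)/p}$. By dominated convergence we can pass to the weak limit in
\[
i\psi_k(t)-i\psi_k(T)=\int_T^t\big(\HH\psi_k+F_k(\psi_k)\big)\,ds ,
\]
and $\psi$ solves \eqref{nls} in $X^*$. In this regularity class $\|\psi\|^2$ is absolutely continuous, with derivative $2\Im\big(Q(\psi)\pm\|\psi\|_{p+1}^{p+1}\big)=0$. Finally, weak lower semicontinuity gives $\|\psi(t)-w(t)\|_X^2\leq Ct^{-\beta/2}$. By \eqref{dollard} we conclude that $\|\psi(t)-e^{it\Delta}\psi_+\|\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCT2} R. Adami, F. Boni, R. Carlone, L. Tentarelli, \emph{Ground states for the planar NLSE with a point defect as minimizers of the constrained energy}, Calc. Var. Partial Differential Equations \textbf{61} (2022), 195.

\bibitem{ABCT3} R. Adami, F. Boni, R. Carlone, L. Tentarelli, \emph{Existence, structure, and robustness of ground states of a NLSE in 3D with a point defect}, J. Math. Phys. \textbf{63} (2022), 071501.

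\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{AIM} K. Aoki, T. Inui, H. Mizutani, \emph{Failure of scattering to standing waves for a Schr\"odinger equation with long-range nonlinearity on star graph}, arXiv:1909.11332.

\bibitem{Ba} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{25} (1984), 3270--3273.

\bibitem{BV} P. B\'egout, A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5257--5282.

\bibitem{CFN21} C. Cacciapuoti, D. Finco, D. Noja, \emph{Well posedness of the nonlinear Schr\"odinger equation with isolated singularities}, J. Differential Equations \textbf{305} (2021), 288--318.

\bibitem{CFN23} C. Cacciapuoti, D. Finco, D. Noja, \emph{Failure of scattering for the NLSE with a point interaction in dimension two and three}, Nonlinearity \textbf{36} (2023), 5298--5310; arXiv:2212.14216.

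\bibitem{caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{FGI22} N. Fukaya, V. Georgiev, M. Ikeda, \emph{On stability and instability of standing waves for 2d-nonlinear Schr\"odinger equations with point interaction}, J. Differential Equations \textbf{321} (2022), 258--295.

\bibitem{FOR} N. Fukaya, Y. Osada, M. Rastrelli, \emph{Standing waves for defocusing nonlinear Schr\"odinger equations with point interaction}, arXiv:2605.06038.

\bibitem{GeO} V. Georgiev, T. Ozawa, \emph{On 2D scattering for a critical nonlinear Schr\"odinger flow}, arXiv:2609.08845.

\bibitem{GiO} J. Ginibre, T. Ozawa, \emph{Long range scattering for non-linear Schr\"odinger and Hartree equations in space dimension $n\geq2$}, Comm. Math. Phys. \textbf{151} (1993), 619--645.

\bibitem{Gla} R. T. Glassey, \emph{On the asymptotic behavior of nonlinear wave equations}, Trans. Amer. Math. Soc. \textbf{182} (1973), 187--200.

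\bibitem{IR} M. Ikeda, G. de Paula Ramos, \emph{Ground states of the defocusing nonlinear Schr\"odinger equation with a point interaction in dimensions 2 and 3}, arXiv:2605.21126.

\bibitem{MN} J. Murphy, K. Nakanishi, \emph{Failure of scattering to solitary waves for long-range nonlinear Schr\"odinger equations}, Discrete Contin. Dyn. Syst. \textbf{41} (2021), 1507--1517; arXiv:1906.01802.

\bibitem{Nak} K. Nakanishi, \emph{Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. \textbf{32} (2001), 1265--1271.

\bibitem{SW} J. Shen, Y. Wu, \emph{Modified wave operators for nonlinear Schr\"odinger equations in the full subcritical long range regime}, arXiv:2609.11095.

\bibitem{Stra} W. A. Strauss, \emph{Nonlinear scattering theory}, in: Scattering Theory in Mathematical Physics, Reidel, 1974, 53--78.

\bibitem{Tao} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384; arXiv:math/0210084.

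\bibitem{TY} Y. Tsutsumi, K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. \textbf{11} (1984), 186--188.

\end{thebibliography}

\end{document}
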